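\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\title{An explicit zero-free region for Rankin--Selberg $L$-functions with a polarizable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\pi$ and $\pi'$ be unitary cuspidal representations of $\GL_n$ and $\GL_{n'}$ over a number field. We prove that if $\pi'$ is conjugate self-dual up to a twist then, whatever $\pi$ may be, $L(s,\pi\times\tilde\pi')$ has at most one zero in the region
$$
\Re s\ge 1-\frac1{41\,\LL(\Im s)},
$$
where $\LL(t)$ is the logarithm of an analytic conductor and is $O(\log(|t|+3))$ for fixed $\pi,\pi'$.
\end{abstract}

\section{History and results.}

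In 1899 de la Vall\'ee Poussin showed that $\zeta(s)$ does not vanish for $\Re s\ge1-1/(R\log|\Im s|)$, $|\Im s|\ge2$. This gives the prime number theorem with the error term $O(xe^{-c\sqrt{\log x}})$. A region of this shape is called \emph{standard}. Kadiri \cite{Ka} brought $R$ down to about $5.7$, and further improvements lead up to \cite{BTY}.

For $\zeta$ the picture changed in the autumn of 2026. A zero-free half-plane was announced \cite{OA}, followed by the Riemann hypothesis (see the account \cite{RH}) and its extension to Dedekind zeta functions \cite{ERH}. We use none of these results. For general automorphic $L$-functions no zero-free half-plane is known (see \cite{So}), and for Rankin--Selberg $L$-functions even the theorem of 1899 is still missing.

Let $\pi,\pi'$ be unitary cuspidal representations. Shahidi \cite{Sh} proved that $L(s,\pi\times\tilde\pi')$ has no zero on $\Re s=1$. Brumley \cite{Br} obtained a zero-free region whose width is a negative power of the conductor. Harcos and Thorner \cite{HaT} reached the width $c(\varepsilon)(|\Im s|+3)^{-\varepsilon}$ with an ineffective constant, and Thorner \cite{Th} made this uniform in one of the two representations.

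The standard region is known
\begin{enumerate}
\item when one of $\pi,\pi'$ is self-dual (Moreno \cite{Mo}, Sarnak \cite{Sa}, Brumley's appendix to \cite{Hu});
\item when $\pi=\pi'$ (Humphries and Thorner \cite{HuT});
\item when the $L$-function itself is self-dual (Wattanawanichkul \cite{Wa}).
\end{enumerate}
Further results in small rank use functorial lifts (see \cite{TZ}).

This list leaves out the representations that come from unitary groups, which in general are only \emph{conjugate} self-dual. We treat these, in every rank and with no hypothesis on the other factor.

\medskip\noindent
Let $E$ be a number field of degree $d$. All cuspidal representations are assumed unitary. We write $\tilde\pi$ for the contragredient of $\pi$, and $\pi_t=\pi\otimes|\det|^{it}$. A \emph{symmetry} is a triple $g=(\iota,\epsilon,\chi)$, where $\iota$ is an automorphism of $E$, $\epsilon=\pm1$, and $\chi$ is a unitary Hecke character of $E$. It acts on cuspidal representations of every rank by
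$$
g\pi=\pi^\iota\otimes\chi\quad(\epsilon=1),\qquad g\pi=\tilde\pi^\iota\otimes\chi\quad(\epsilon=-1).
$$
We call $\pi'$ \emph{polarizable} if it is fixed by a symmetry with $\epsilon=-1$. With $C$ the analytic conductor defined in \eqref{cond}, put
\begin{equation}\label{LL}
\LL(t)=\log\max\big\{C(\pi\times\tilde\pi),\ C(\pi'\times\tilde\pi'),\ C(\pi_t\times\tilde\pi'),\ C(\pi_t\times\widetilde{g\pi_t})\big\}.
\end{equation}
The usual bounds for conductors of pairs (\cite{BH} and the appendix to \cite{Hu}) give
$$
\LL(t)\ll(n+n')\log\big(C(\pi)C(\pi')\big)+(n+n')^2\log\big(C(\chi)(|t|+3)^d\big).
$$

\begin{thm}[Main]\label{THM}
Let $\pi,\pi'$ be cuspidal representations of $\GL_n(\mathbb A_E)$ and $\GL_{n'}(\mathbb A_E)$, and let $g=(\iota,\epsilon,\chi)$ be a symmetry with $g\pi'\simeq\pi'$. Consider the region
\begin{equation}\label{region}
\Re s\ge1-\frac1{41\,\LL(\Im s)}.
\end{equation}
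\begin{enumerate}
\item[(i)] If $\epsilon=-1$, then $L(s,\pi\times\tilde\pi')$ has at most one zero in \eqref{region}, counted with multiplicity. The ordinate $\gamma$ of such a zero satisfies $g\pi\simeq\pi_{2\gamma}$. In particular there is no zero in \eqref{region} if $\pi$ is not polarizable.
\item[(ii)] If $\epsilon=1$ and $g\pi\not\simeq\pi$, then $L(s,\pi\times\tilde\pi')$ has no zero in \eqref{region}.
\end{enumerate}
\end{thm}

Part (ii) needs no duality on either factor. For example, it applies when $\pi'$ is a cuspidal base change from a subfield over which $E$ is Galois, and $\pi$ is not Galois invariant.

Write $-\frac{L'}L(s,\pi\times\tilde\pi')=\sum_{\mathfrak n}\Lambda_{\pi\times\tilde\pi'}(\mathfrak n)\,\mathrm N\mathfrak n^{-s}$.

\begin{cor}\label{PNT}
Let $\pi,\pi'$ be cuspidal representations over a number field $F$. Suppose that, for some solvable Galois extension $E/F$ (possibly $E=F$), every cuspidal constituent of the base change $\pi'_E$ is polarizable. Then there is $c>0$ such that $L(s,\pi\times\tilde\pi')\ne0$ for $\Re s\ge1-c/\log(|\Im s|+3)$, and
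$$
\sum_{\mathrm N\mathfrak n\le x}\Lambda_{\pi\times\tilde\pi'}(\mathfrak n)=M(x)+O\big(xe^{-c\sqrt{\log x}}\big).
$$
Here $M(x)=x^{1-iu}/(1-iu)$ if $\pi\simeq\pi'_u$, and $M(x)=0$ if there is no such real $u$. The constants depend on $\pi$, $\pi'$ and $E$.
\end{cor}

These results fall short of the two main problems of the subject. They give no half-plane, and they do not cover pairs in which neither factor has a symmetry.

\medskip\noindent
The classical argument has three ingredients: an expression for $\Re L'/L$ in terms of the zeros, the positivity of the sum over the zeros, and a non-negative combination of prime sums. In higher rank the last one comes from $L(s,\Pi\times\tilde\Pi)$ for an auxiliary isobaric sum $\Pi$, as in Hoffstein and Ramakrishnan \cite{HR}. The argument succeeds when a hypothetical zero occurs in this function more often than the pole does.

The sum $\Pi=\pi'\boxplus\pi_\gamma$ gives a double zero against a double pole, which is not enough. When $\pi'$ is self-dual one adds $\tilde\pi_{-\gamma}$. When $\pi'$ has a self-twist one can add a twist of $\pi_\gamma$, a device that goes back to \cite{HR}.

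The only new ingredient here is a simple one. An automorphism of $E$ changes the representations but not their $L$-function, so it may be composed with these two operations. The extra poles are absorbed by reflected zeros, as in the classical treatment of zeros close to the real axis.

Section~2 states the intermediate results and deduces Theorem~\ref{THM} from them. Section~3 collects the facts that we quote, and Section~4 contains the proofs.

\section{Structure of the proof.}

Let $\varrho_0=\beta+i\gamma$ be a zero of $L(s,\pi\times\tilde\pi')$ in \eqref{region}. We write $\LL=\LL(\gamma)$ and
$$
\delta=\frac{0.13}{\LL},\qquad\sigma=1+\delta,\qquad\eta_0=\frac1{41\LL},\qquad
\kappa=\frac\delta{\delta+\eta_0}=\frac{533}{633}>0.842.
$$
Since $\LL\ge\log3$, we have $1<\sigma<2$. Put
$$
P(u)=\frac\delta{\delta^2+u^2},\qquad\hbox{so that}\quad P(0)=\frac{\LL}{0.13}.
$$
For $1-\eta_0\le b\le1$ and real $u$,
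\begin{equation}\label{kernel}
\Re\frac1{\sigma-b+iu}=\frac{\sigma-b}{(\sigma-b)^2+u^2}\ge\frac\delta{\sigma-b}\,P(u)\ge\kappa P(u).
\end{equation}
The middle inequality is equivalent to $(\sigma-b)^2u^2\ge\delta^2u^2$.

We call two cuspidal representations $\tau,\tau'$ \emph{associated} if $\tau\simeq\tau'_u$ for some real $u$. Comparing central characters shows that $u$ is then unique.

\subsection{An explicit formula.}

For cuspidal $\tau,\tau'$, put
$$
Z(\tau,\tau')=\sum_\varrho\Re\frac1{\sigma-\varrho},
$$
the sum being over the zeros of the completed $L$-function of $\tau\times\tilde\tau'$, with multiplicity. Every term is positive. Put also $W(\tau,\tau')=P(u)$ if $\tau\simeq\tau'_u$, and $W(\tau,\tau')=0$ if $\tau$ and $\tau'$ are not associated.

\begin{prop}\label{formula}
For all cuspidal $\tau,\tau'$,
$$
-\Re\frac{L'}L(\sigma,\tau\times\tilde\tau')\le W(\tau,\tau')-Z(\tau,\tau')+\frac12\log C(\tau\times\tilde\tau').
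$$
\end{prop}

This is proved in Section~\ref{pf-formula}.

\subsection{The auxiliary representations.}

We take
$$
\tau_0=\pi',\qquad\tau_1=\pi_\gamma,\qquad\tau_2=g\pi_\gamma,\qquad L_{jk}(s)=L(s,\tau_j\times\tilde\tau_k).
$$

\begin{prop}\label{sym}
We have $\log C(\tau_j\times\tilde\tau_k)\le\LL$ for all $j,k$. The completions of the four functions $L_{10},L_{01},L_{20},L_{02}$ vanish at $s=\beta$.
\end{prop}

This is proved in Section~\ref{pf-sym}.

\subsection{A positivity inequality.}

Let $x_0,x_1,x_2$ be non-negative integers, not all zero, and let $\Pi$ be the isobaric sum containing $x_j$ copies of $\tau_j$. Then $L(s,\Pi\times\tilde\Pi)=\prod_{j,k}L_{jk}(s)^{x_jx_k}$. By property (d) of Section~\ref{RS},
$$
-\sum_{j,k}x_jx_k\,\Re\frac{L_{jk}'}{L_{jk}}(\sigma)\ge0.
$$
Propositions~\ref{formula} and~\ref{sym} therefore give
\begin{equation}\label{fund}
S(x_0,x_1,x_2):=\sum_{j,k}x_jx_k\big(Z(\tau_j,\tau_k)-W(\tau_j,\tau_k)\big)\le\frac{(x_0+x_1+x_2)^2}2\,\LL.
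\end{equation}

\subsection{The zero-free region.}

In Section~\ref{pf-zeros} we bound the left side of \eqref{fund} from below.

\begin{prop}\label{zeros}
If $\tau_2\not\simeq\tau_1$, then $S(3,2,2)\ge(24\kappa-17)P(0)$.
\end{prop}

\begin{prop}\label{double}
Suppose that $\epsilon=-1$, that $\tau_2\simeq\tau_1$, and that $L_{10}$ has at least two zeros in $[1-\eta_0,1]$, counted with multiplicity. Then
$$
S(1,1,0)\ge(4\kappa-2)P(0)\qquad\hbox{or}\qquad S(1,0,0)\ge(2\kappa-1)P(0).
$$
\end{prop}

Since $\kappa>0.842$, we have
$$
\frac{24\kappa-17}{0.13}>24.6>\frac{49}2,\qquad
\frac{4\kappa-2}{0.13}>2,\qquad
\frac{2\kappa-1}{0.13}>\frac12.
$$
Thus each of the three lower bounds contradicts \eqref{fund}. Proposition~\ref{zeros} now shows that the ordinate of every zero in \eqref{region} satisfies
\begin{equation}\label{fixed}
g\pi_\gamma\simeq\pi_\gamma.
\end{equation}
Observe that $g\pi_\gamma\simeq(g\pi)_{\epsilon\gamma}$.

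If $\epsilon=1$, then \eqref{fixed} says that $g\pi\simeq\pi$. This proves (ii).

If $\epsilon=-1$, then \eqref{fixed} says that $g\pi\simeq\pi_{2\gamma}$, which holds for at most one $\gamma$. Proposition~\ref{double} allows at most one zero of \eqref{region} with this ordinate. Finally, the relation $g\pi\simeq\pi_{2\gamma}$ means that $\pi$ is fixed by $(\iota,-1,\chi|\cdot|^{-2i\gamma})$, so $\pi$ is polarizable. This proves (i), and with it Theorem~\ref{THM}.

\section{Preliminaries.}

\subsection{Rankin--Selberg $L$-functions.}\label{RS}

Let $\tau,\tau'$ be cuspidal over $E$, of ranks $r,r'$, and let $m=rr'd$. We write $L(s,\tau\times\tilde\tau')$ for the product over the finite places, and
$$
\Lambda(s,\tau\times\tilde\tau')=Q^{s/2}\prod_{j=1}^m\Gamma_{\mathbb R}(s+\mu_j)\;L(s,\tau\times\tilde\tau'),\qquad\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2),
$$
for its completion. The integer $Q$ includes the contribution of the discriminant of $E$. The analytic conductor is
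\begin{equation}\label{cond}
C(\tau\times\tilde\tau')=Q\prod_{j=1}^m(|\mu_j|+3).
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(a)] The Euler product converges absolutely for $\Re s>1$, and the $L$-function has no zero on $\Re s=1$ \cite{JS,Sh}.
\item[(b)] If $\tau,\tau'$ are not associated, put $\xi(s)=\Lambda(s,\tau\times\tilde\tau')$. If $\tau\simeq\tau'_u$, put $\xi(s)=(s+iu)(s+iu-1)\Lambda(s,\tau\times\tilde\tau')$. Then $\xi$ is entire of order one, and $\xi(s)=w\,\overline{\xi(1-\bar s)}$ with $|w|=1$ \cite{JPSS,MW,GS}.
\item[(c)] Every local factor, finite or infinite, is holomorphic and non-zero for $\Re s>1-\frac1{r^2+1}-\frac1{r'^2+1}$ \cite{LRS,MS}. In particular $\Re\mu_j>-1$.
\item[(d)] If $\Pi$ is an isobaric sum of unitary cuspidal representations, then $-\frac{L'}L(s,\Pi\times\tilde\Pi)$ has non-negative Dirichlet coefficients, at the ramified primes as well \cite[Lemma a]{HR}.
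\item[(e)] We have $|\Lambda_{\tau\times\tilde\tau'}(\mathfrak n)|\le\frac12\big(\Lambda_{\tau\times\tilde\tau}(\mathfrak n)+\Lambda_{\tau'\times\tilde\tau'}(\mathfrak n)\big)$ (Brumley's appendix to \cite{ST}).
\end{enumerate}
By \eqref{LL} and \eqref{cond}, $\LL(t)\ge\max(n,n')^2\log3$. So (c) shows that, in the region \eqref{region}, the function $L(s,\pi\times\tilde\pi')$ and its completion have the same zeros.

\subsection{Study of $\Re\frac{\Gamma'}\Gamma$.}

\begin{lem}\label{gamma}
Let $1<\sigma\le2$, $\Re\mu>-1$ and $z=\sigma+\mu$. Then
$$
\Re\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(z)+\Re\frac1z\le\frac12\log(|\mu|+3)-0.7.
$$
\end{lem}

\begin{proof}
For $\Re w\ge1$, the Euler--Maclaurin formula gives
$$
\frac{\Gamma'}\Gamma(w)=\log w-\frac1{2w}+\int_0^\infty\frac{\{x\}^2-\{x\}}{(x+w)^3}\,dx.
$$
The integral has modulus at most $\frac14\int_0^\infty(x+1)^{-3}dx=\frac18$. Hence $\Re\frac{\Gamma'}\Gamma(w)\le\log|w|+\frac18$. Now
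$$
\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(z)+\frac1z=-\frac12\log\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac z2+1\Big),
$$
and $|z/2+1|\le\frac12(|\mu|+4)\le\frac23(|\mu|+3)$. The lemma follows, since $\frac12\log\frac2{3\pi}+\frac1{16}<-0.7$.
\end{proof}

\section{Proofs.}

\subsection{The explicit formula -- Proof of Proposition~\ref{formula}.}\label{pf-formula}

By (a), (b) and (c), the zeros of $\xi$ lie in the critical strip and are permuted by $\varrho\mapsto1-\bar\varrho$. Hadamard's factorization shows that $\Re\frac{\xi'}\xi(s)-\sum_\varrho\Re\frac1{s-\varrho}$ is constant. Both terms vanish on $\Re s=\frac12$ away from the zeros, so the constant is $0$. Therefore
$$
-\Re\frac{L'}L(\sigma,\tau\times\tilde\tau')=W(\tau,\tau')-Z(\tau,\tau')+\frac12\log Q+\sum_{j=1}^m\Re\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(\sigma+\mu_j)+V,
$$
where $V=\Re\frac1{\sigma+iu}\le1$ if $\tau\simeq\tau'_u$, and $V=0$ if $\tau,\tau'$ are not associated.

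Since $\Re\frac1{\sigma+\mu_j}>0$, Lemma~\ref{gamma} bounds the last three terms together by
$$
\tfrac12\log C(\tau\times\tilde\tau')-0.7m+V.
$$
This is enough unless $m=1$ and $V\ne0$. In that case the $L$-function is $\zeta(s+iu)$ and $\mu_1=iu$. Then $V$ is the term $\Re\frac1z$ of Lemma~\ref{gamma}, and the conclusion again follows. \qed

\subsection{Study of the symmetry -- Proof of Proposition~\ref{sym}.}\label{pf-sym}

Let $\tau,\tau'$ be cuspidal. We use three identities.

First, twisting $\tau$ and $\tau'$ by the same unitary character does not change any local factor of $\tau\times\tilde\tau'$.

Second, the automorphism $\iota$ permutes the places of $E$ and induces isomorphisms between the corresponding completions. Replacing $(\tau,\tau')$ by $(\tau^\iota,\tau'^\iota)$ therefore permutes the local factors and the local conductors among places of equal norm.

Third, the representations are unitary, so
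\begin{equation}\label{conj}
\Lambda(s,\tilde\tau\times\tau')=\overline{\Lambda(\bar s,\tau\times\tilde\tau')}.
\end{equation}

Together these give
\begin{equation}\label{inv}
\Lambda(s,g\tau\times\widetilde{g\tau'})=
\begin{cases}
\Lambda(s,\tau\times\tilde\tau')&\hbox{if }\epsilon=1,\\[2pt]
\overline{\Lambda(\bar s,\tau\times\tilde\tau')}&\hbox{if }\epsilon=-1.
\end{cases}
\end{equation}
In \eqref{conj} and in \eqref{inv} the two sides have the same analytic conductor.

We have $L_{10}(s)=L(s+i\gamma,\pi\times\tilde\pi')$, so its completion vanishes at the real point $\beta$. Since $g\tau_0\simeq\tau_0$ and $g\tau_1=\tau_2$, formula \eqref{inv} carries this zero to $L_{20}$. Formula \eqref{conj} then carries it to $L_{01}$ and $L_{02}$. These four functions have the same analytic conductor.

In the same way, $L_{11}$ and $L_{22}$ have analytic conductor $C(\pi\times\tilde\pi)$, while $L_{12}$ and $L_{21}$ have analytic conductor $C(\pi_\gamma\times\widetilde{g\pi_\gamma})$. Thus all nine conductors occur in \eqref{LL}. \qed

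\subsection{Study of the sum over the zeros -- Proofs of Propositions~\ref{zeros} and~\ref{double}.}\label{pf-zeros}

We begin with Proposition~\ref{zeros}. With $(x_0,x_1,x_2)=(3,2,2)$, the weights $x_jx_k$ are as follows.
\begin{enumerate}
\item[--] The three diagonal pairs have total weight $17$.
\item[--] Each of $(1,0),(0,1),(2,0),(0,2)$ has weight $6$.
\item[--] Each of $(1,2),(2,1)$ has weight $4$.
\end{enumerate}
Write $S(3,2,2)=\mathcal Z-\mathcal W$, where $\mathcal Z$ and $\mathcal W$ are the weighted sums of the $Z(\tau_j,\tau_k)$ and the $W(\tau_j,\tau_k)$. In bounding $\mathcal Z$ from below we may discard any zeros we wish, and we apply \eqref{kernel} to those that we keep.

The action of $g$ is injective and satisfies $g(\tau_u)\simeq(g\tau)_{\epsilon u}$. Hence $\tau_2$ is associated with $\tau_0$ if and only if $\tau_1$ is. This leaves three cases.

\subsubsection{No two of the $\tau_j$ are associated.}

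Here $\mathcal W=17P(0)$, and Proposition~\ref{sym} gives $\mathcal Z\ge24\kappa P(0)$.

\subsubsection{Only $\tau_1$ and $\tau_2$ are associated.}

Write $\tau_2\simeq(\tau_1)_u$, where $u\ne0$ by hypothesis. Then
$$
\mathcal W=17P(0)+8P(u).
$$
We have $L_{20}(s)=L_{10}(s+iu)$, and both $L_{10}$ and $L_{20}$ vanish at $\beta$. So $L_{10}$ also vanishes at $\beta+iu$, and $L_{20}$ also vanishes at $\beta-iu$. By \eqref{conj}, each of $L_{01}$ and $L_{02}$ has a second zero of this kind. Hence
$$
\mathcal Z\ge24\kappa P(0)+24\kappa P(u).
$$
The required bound follows because $24\kappa>8$.

\subsubsection{All three are associated.}

Write $\tau_1\simeq(\tau_0)_a$, so that $\tau_2\simeq(\tau_0)_{\epsilon a}$. Since $\tau_2\not\simeq\tau_1$, we have $\epsilon=-1$ and $a\ne0$. With $G=L_{00}$,
$$
\prod_{j,k}L_{jk}(s)^{x_jx_k}=G(s)^{17}\big(G(s+ia)G(s-ia)\big)^{12}\big(G(s+2ia)G(s-2ia)\big)^4.
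$$
Thus
$$
\mathcal W=17P(0)+24P(a)+8P(2a).
$$
The function $G$ vanishes at the two distinct points $\beta\pm ia$. So $G(s+ia)$ vanishes at $\beta$ and $\beta-2ia$, while $G(s-ia)$ vanishes at $\beta$ and $\beta+2ia$. Hence
$$
\mathcal Z\ge\kappa\big(24P(0)+34P(a)+24P(2a)\big).
$$
Since $34\kappa>24$ and $24\kappa>8$, the proof of Proposition~\ref{zeros} is complete. \qed

\subsubsection{Two zeros with the same ordinate.}

Under the hypotheses of Proposition~\ref{double}, formulas \eqref{kernel} and \eqref{conj} give
$$
Z(\tau_1,\tau_0)=Z(\tau_0,\tau_1)\ge2\kappa P(0).
$$
If $\tau_1$ and $\tau_0$ are not associated, it follows that $S(1,1,0)\ge(4\kappa-2)P(0)$.

If $\tau_1\simeq(\tau_0)_a$, then $\tau_2\simeq(\tau_0)_{-a}$, and $\tau_2\simeq\tau_1$ forces $a=0$. Thus $\tau_1\simeq\tau_0$, and $S(1,0,0)\ge(2\kappa-1)P(0)$. \qed

\subsection{The prime number theorem -- Proof of Corollary~\ref{PNT}.}

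In this section the constants may depend on $\pi,\pi'$ and $E$. Let $N$ be the larger of the two ranks.

\medskip\noindent
\emph{The zero-free region.} The extension $E/F$ is a tower of cyclic extensions of prime degree. By Arthur and Clozel \cite{AC}, the base changes of $\pi$ and $\pi'$ to every field in the tower are isobaric sums of unitary cuspidal representations.

Consider one step $F_2/F_1$ of the tower. Up to finitely many Euler factors,
$$
L(s,\pi_{F_2}\times\tilde\pi'_{F_2})=\prod_\omega L\big(s,(\pi_{F_1}\otimes\omega)\times\tilde\pi'_{F_1}\big),
$$
where $\omega$ runs over the characters of $\mathrm{Gal}(F_2/F_1)$. In the strip $1-1/(N^2+1)<\Re s<1$, every factor on the right is holomorphic by (b), and the omitted Euler factors have neither zeros nor poles by (c).

Consequently, a zero of $L(s,\pi\times\tilde\pi')$ in this strip is a zero of $L(s,\tau\times\tilde\tau')$ for some cuspidal constituents $\tau$ of $\pi_E$ and $\tau'$ of $\pi'_E$. Theorem~\ref{THM}(i) applies to each of these finitely many pairs. So, for some $c_1>0$, there are only finitely many zeros with
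$$
\Re s\ge1-\frac{c_1}{\log(|\Im s|+3)}.
$$
By (a), none of them lies on $\Re s=1$, and we remove them all by decreasing $c_1$.

\medskip\noindent
\emph{The sum over prime powers.} By \cite{HuT}, the functions $L(s,\pi\times\tilde\pi)$ and $L(s,\pi'\times\tilde\pi')$ also have no zeros in a region of this shape. For any one of our three $L$-functions, with coefficients $\Lambda(\mathfrak n)$, put
$$
\psi_1(x)=\sum_{\mathrm N\mathfrak n\le x}\Lambda(\mathfrak n)(x-\mathrm N\mathfrak n).
$$
There are $O(\log(|T|+3))$ zeros $\varrho$ with $|\Im\varrho-T|\le1$, so $\sum_\varrho(1+|\varrho|)^{-3/2}$ converges. The usual contour shift (see \cite[Chapter 5]{IK}) then gives, for some $c>0$,
\begin{equation}\label{psi1}
\psi_1(x)=\int_0^xM(v)\,dv+O\big(x^2e^{-2c\sqrt{\log x}}\big),
\end{equation}
where $M$ is the main term attached to the pair in question.

Let $y=xe^{-c\sqrt{\log x}}$, with $x$ large. For the pairs $\pi\times\tilde\pi$ and $\pi'\times\tilde\pi'$ the coefficients are non-negative. So \eqref{psi1} gives
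$$
\sum_{x<\mathrm N\mathfrak n\le x+y}\Lambda(\mathfrak n)\le\frac{\psi_1(x+2y)-\psi_1(x+y)}y-\frac{\psi_1(x)-\psi_1(x-y)}y\ll y.
$$
By (e), the same bound holds for the sum of $|\Lambda_{\pi\times\tilde\pi'}(\mathfrak n)|$ over this range. For the pair $\pi\times\tilde\pi'$ we conclude that
$$
\sum_{\mathrm N\mathfrak n\le x}\Lambda_{\pi\times\tilde\pi'}(\mathfrak n)=\frac{\psi_1(x+y)-\psi_1(x)}y+O(y)=M(x)+O(y).
$$
This proves the corollary. \qed

\end{document}
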